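\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\rn}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{How many endemic equilibria can travel create?\\ The SIR model in a patchy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the SIR model with demography on $r$ patches, connected by travel at arbitrary rates along a strongly connected network. We prove that the endemic equilibrium is unique for all parameter values with $\rn_0>1$ if and only if the network has no directed cycle through four or more patches. The same criterion holds when travel does not depend on disease status. Every network with such a cycle can support three stable endemic equilibria, which gives a negative answer to the uniqueness and global stability problem for this model. We also determine the largest possible number of nondegenerate endemic equilibria up to a constant factor: for $r\ge4$ it lies between $2^{r-4}$ and $2^r-1$. No backward bifurcation is involved, and every patch is globally stable in isolation. The results are applied to SIRS, SEIRS, stage progression and resident--traveller models.
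\end{abstract}

\section{Introduction}

In the SIR model with births and deaths, the basic reproduction number $\rn_0$ decides everything. If $\rn_0>1$, there is one endemic equilibrium, and it attracts every solution in which the disease is present. This remains true for multigroup SIR models \cite{GLS}. When individuals move between patches, $\rn_0>1$ still implies that an endemic equilibrium exists. It has been a long-standing problem whether this equilibrium is unique and globally stable.

Li and Shuai \cite{LS} proved both properties for the SIR patch model in three cases: susceptibles do not travel, infectives do not travel, or the two travel flows are proportional at the equilibrium. The general case was left open, including the natural case in which everybody travels at the same rates. For that case, the survey of Arino and van den Driessche \cite{AvdD06} reports numerical evidence of convergence to an endemic equilibrium. The same authors recently listed uniqueness and global stability as unresolved for a resident--traveller SIRS model \cite{AvdD26}.

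Several endemic equilibria are known to occur in other patch models. Knipl and R\"ost \cite{KR} described which equilibria of a disconnected system survive weak travel, and found many of them when the patches have backward bifurcations. For SIR patches on a strongly connected network, their criterion leaves at most one endemic equilibrium. In SIS models, unequal travel rates of susceptibles and infectives can produce several endemic equilibria \cite{JW,SW} or an unstable one \cite{LSZZ}. With equal rates, SIS models reduce to cooperative systems and are globally stable (see, e.g., \cite{IST}). Immunity destroys this reduction.

The aim of this paper is to find out which networks allow travel itself to create endemic equilibria, and how many it can create. We make no smallness assumption on the travel rates. Call a directed cycle \emph{long} if it passes through at least four patches. We obtain the following answers.
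\begin{itemize}
\item On a network without long cycles, the endemic equilibrium is unique for all parameter values. This covers all trees and all networks with at most three patches.
\item On every other strongly connected network, there are parameters with at least five endemic equilibria, three of them stable. On $r$ patches, $3^{\lfloor r/4\rfloor}$ stable endemic equilibria can coexist.
\item The largest number of nondegenerate endemic equilibria on $r\ge4$ patches lies between $2^{r-4}$ and $2^r-1$.
\end{itemize}
All these examples use the same travel rates for all individuals.

The uniqueness proof starts like that of L\'opez-G\'omez and Pardo \cite{LGP} for predator--prey systems on an interval (see also \cite{LGM}): the difference of two equilibria solves a linear system whose diagonal blocks have a maximum principle. We replace their one-dimensional argument by a cycle expansion of a determinant. Such expansions are familiar from the theory of multistationarity \cite{Soule}. The usual sign conditions fail here, since every travel cycle is a positive feedback loop, so we absorb these loops into minors of M-matrices. Our first construction is a toggle switch in the sense of \cite{GCC}. The second realizes a triangular linear complementarity problem with exponentially many solutions, of the kind studied by Murty \cite{Murty}.

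Sections \ref{sec:model} and \ref{sec:dfe} introduce the model and its threshold. Section \ref{sec:unique} proves uniqueness, and Section \ref{sec:long} completes the classification of networks. Section \ref{sec:count} counts the equilibria. Section \ref{sec:appl} treats other compartmental structures, and Section \ref{sec:rich} gives examples with symmetric travel and with an unstable endemic state.

\section{Model formulation}\label{sec:model}

A \emph{network} $\G$ is a strongly connected directed graph without loops on the patches $1,\dots,r$. Cycles are always directed and have no repeated vertex. We consider the system
\begin{equation}\label{T}\tag{$T$}
\begin{aligned}
\dot S_i&=\Lambda_i-\beta_iS_iI_i-\mu_iS_i+\sum_{j\ne i}\big(a^S_{ij}S_j-a^S_{ji}S_i\big),\\
\dot I_i&=\beta_iS_iI_i-(\mu_i+\gamma_i)I_i+\sum_{j\ne i}\big(a^I_{ij}I_j-a^I_{ji}I_i\big),\\
\dot R_i&=\gamma_iI_i-\mu_iR_i+\sum_{j\ne i}\big(a^R_{ij}R_j-a^R_{ji}R_i\big).
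\end{aligned}
\end{equation}
The recruitment, transmission, death and recovery parameters $\Lambda_i,\beta_i,\mu_i,\gamma_i$ are positive. The travel rates $a^X_{ij}\ge0$ from $j$ to $i$ vanish unless $j\to i$ is an arc of $\G$, and $(a^I_{ij})$ is irreducible. Travel is \emph{status-independent} if $a^S_{ij}=a^I_{ij}=a^R_{ij}>0$ on every arc.

The equations for $R$ are linear and stable and do not affect the others, so we omit them. With products of vectors taken componentwise, the remaining equations read
\begin{equation}\label{vec}
\dot S=\Lambda-\beta SI-AS,\qquad \dot I=\beta SI-BI .
\end{equation}
The matrices $A$ and $B$ have nonpositive off-diagonal entries, that is, they are Z-matrices. Their column sums are positive, so they are nonsingular M-matrices.

A nonnegative equilibrium is \emph{endemic} if $I\neq0$. In that case $S>0$ and, by irreducibility, $I>0$; strict inequalities between vectors hold in every component. An equilibrium is \emph{nondegenerate} if its Jacobian is nonsingular. We call it \emph{stable} if its Jacobian is Hurwitz, that is, all eigenvalues have negative real part.

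We write $X[U]$ for the principal submatrix of $X$ on an index set $U$. We use two standard facts \cite[Chapter 6]{BP}.
\begin{itemize}
\item[(M1)] If $X$ is a Z-matrix and $Xw\ge0$ or $X^Tw\ge0$ for some $w>0$, then all principal minors of $X$ are nonnegative.
\item[(M2)] If $X$ is Hurwitz and has nonnegative off-diagonal entries, then $-X^{-1}\ge0$.
\end{itemize}

\section{Disease free equilibrium and the reproduction number}\label{sec:dfe}

The only disease free equilibrium is $(S^0,0)$ with $S^0=A^{-1}\Lambda$. The basic reproduction number $\rn_0$ is the spectral radius of the positive matrix $B^{-1}\diag(\beta S^0)$ \cite{vdDW}. The following fact is known \cite{LS}; we include a short proof.

\begin{proposition}\label{prop:exist}
System \eqref{T} has an endemic equilibrium if and only if $\rn_0>1$.
\end{proposition}

\begin{proof}
For $I\ge0$ put $S(I)=(A+\diag(\beta I))^{-1}\Lambda$ and $\Psi(I)=B^{-1}(\beta S(I)I)$. Endemic equilibria correspond to nonzero fixed points of $\Psi$. Let $w>0$ be a left Perron vector of $B^{-1}\diag(\beta S^0)$. For $I>0$ we have $S(I)<S^0$, so a nonzero fixed point satisfies $w\cdot I<\rn_0\,w\cdot I$. Hence $\rn_0>1$.

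Conversely, let $\rn_0>1$. Since $S(I)\to S^0$ as $I\to0$, there is $\theta>0$ such that $w\cdot\Psi(I)\ge\theta$ whenever $w\cdot I=\theta$. The map $\Psi$ is bounded, because $\sum_i\beta_iS_i(I)I_i\le\sum_i\Lambda_i$. For large $\Theta$, the continuous map
\[
I\mapsto\max\{1,\theta/(w\cdot\Psi(I))\}\,\Psi(I)
\]
therefore sends $\{I\ge0:\theta\le w\cdot I\le\Theta\}$ into itself, and it has a fixed point by Brouwer's theorem. If the scalar factor exceeded $1$ there, we would have $w\cdot I=\theta>w\cdot\Psi(I)$, which is impossible.
\end{proof}

\section{Endemic equilibria on networks without long cycles}\label{sec:unique}

\begin{definition}
The \emph{double} of $\G$ has vertices $1,\dots,r,1',\dots,r'$. It has arcs $j\to i$ and $j'\to i'$ for each arc $j\to i$ of $\G$. It also has arcs $i\to i'$ and $i'\to i$ for each $i$, which we call \emph{rungs}.
\end{definition}

Every cycle of the double uses an even number of rungs.

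\begin{lemma}\label{lem:graph}
If $\G$ has no long cycle, then every cycle of its double uses at most two rungs.
\end{lemma}

\begin{proof}
We use induction on the length of the cycle $C$. The claim is clear for length two.

Suppose that, for some $i$, the cycle contains both $i$ and $i'$ but no rung between them. Then $C$ consists of a path from $i$ to $i'$ and a path from $i'$ to $i$, each with at least two arcs. Closing each path with a rung gives two shorter cycles. By induction, each of these has exactly two rungs. So each path has exactly one rung, and $C$ has two.

Otherwise, whenever $C$ contains both $i$ and $i'$, they are joined by a rung of $C$. If $C$ has length greater than two, contracting its rungs gives a cycle of $\G$. This cycle has at most three vertices, and each accounts for at most one rung of $C$. As the number of rungs is even, it is at most two.
\end{proof}

Consider now a matrix
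\begin{equation}\label{M}
M=\begin{pmatrix}P&\diag(q)\\-\diag(p)&Q\end{pmatrix},\qquad p,q>0,
\end{equation}
with rows and columns indexed by $1,\dots,r,1',\dots,r'$. Its graph has an arc $l\to k$ whenever $k\ne l$ and $M_{kl}\neq0$. The off-diagonal blocks give the rungs.

\begin{lemma}\label{lem:det}
Let $P$ and $Q$ be Z-matrices with nonnegative principal minors. If every cycle in the graph of $M$ uses at most two rungs, then $\det M\ge\prod_ip_iq_i>0$.
\end{lemma}

\begin{proof}
Expand $\det M$ over permutations and decompose each permutation into cycles. A cycle of length $n\ge2$ contributes the factor
\[
(-1)^{n-1}\prod M_{kl}=-\prod(-M_{kl}),
\]
where the product is over its arcs. If the cycle has two rungs, exactly one of the numbers $-M_{kl}$ is negative, namely one of the form $-q_i$. So this factor is positive.

Group the permutations according to the collection of their cycles that contain rungs. Let $U$ and $V$ be the indices in the two blocks that are not used by a given collection. Within the group, $U$ and $V$ are permuted separately and arbitrarily. The sum over the group is therefore a product of positive factors times $\det P[U]\det Q[V]$, where an empty determinant equals $1$. Thus every group has a nonnegative sum. The collection of the $r$ cycles $i\to i'\to i$ contributes $\prod_ip_iq_i$.
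\end{proof}

\begin{theorem}\label{th:unique}
If $\G$ has no long cycle, then \eqref{T} has at most one endemic equilibrium, and this equilibrium is nondegenerate.
\end{theorem}

\begin{proof}
Let $(S,I)$ and $(\bar S,\bar I)$ be endemic equilibria. Put $u=S-\bar S$, $v=I-\bar I$, $p=\beta I$ and $q=\beta\bar S$. Then
\begin{equation}\label{secant}
\beta SI-\beta\bar S\bar I=pu+qv .
\end{equation}
Subtracting the equilibrium equations gives $M(u,v)^T=0$, where $M$ has the form \eqref{M} with
\[
P=A+\diag(p),\qquad Q=B-\diag(q).
\]
The matrix $P$ has positive column sums, and $Q\bar I=0$ with $\bar I>0$. By (M1), both have nonnegative principal minors. The graph of $M$ is contained in the double of $\G$, so Lemmas \ref{lem:graph} and \ref{lem:det} give $\det M>0$. Hence $u=v=0$. When the two equilibria coincide, $-M$ is the Jacobian, which proves nondegeneracy.
\end{proof}

The proof also applies when the death rate depends on the class. It needs very little from the incidence function, as the next statement shows.

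\begin{corollary}
Replace $\beta_iS_iI_i$ in \eqref{T} by $f_i(S_i,I_i)=I_i\,h_i(S_i,I_i)$. Assume that, for positive arguments, $f_i$ is positive and strictly increasing in each variable, and $h_i$ is nonincreasing in $I_i$. If $\G$ has no long cycle, there is at most one positive equilibrium.
\end{corollary}

\begin{proof}
Define
\[
p_i=\frac{f_i(S_i,I_i)-f_i(\bar S_i,I_i)}{S_i-\bar S_i},\qquad
q_i=\frac{f_i(\bar S_i,I_i)-f_i(\bar S_i,\bar I_i)}{I_i-\bar I_i}.
\]
If a denominator vanishes, take $p_i=1$ or $q_i=h_i(\bar S_i,\bar I_i)$, respectively. Then the analogue of \eqref{secant} holds, $p_i>0$, and $0<q_i\le h_i(\bar S_i,\bar I_i)$. Hence $Q\bar I\ge0$, and the proof of Theorem \ref{th:unique} applies.
\end{proof}

\section{The role of long cycles}\label{sec:long}

Throughout this section and the next, travel is status-independent with rates $a_{ij}$. We construct equilibria in a limit where the infection is very short-lived in some patches, and then return to \eqref{T}.

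\subsection{A limit system}

Divide the patches into \emph{ordinary} and \emph{acute} ones. Choose nonnegative numbers $\Lambda_i,\mu_i,b_i,g_i$, and nonnegative rates $a_{ij}$ on the arcs of $\G$. For $\eps>0$, replace each of these numbers that is zero by $\eps$. Put $\chi_i=1$ in ordinary patches and $\chi_i=\eps$ in acute patches, and set
\[
\beta_i=b_i/\chi_i,\qquad\gamma_i=g_i/\chi_i .
\]
This defines an admissible system of the form \eqref{T}, which we call $(T_\eps)$. With $I_i=\chi_iJ_i$ and $d_i=\mu_i+\sum_ja_{ji}$, it becomes
\begin{equation}\label{scaled}
\begin{aligned}
\dot S_i&=\Lambda_i-b_iS_iJ_i-d_iS_i+\sum_{j\neq i}a_{ij}S_j,\\
\chi_i\dot J_i&=(b_iS_i-g_i-\chi_id_i)J_i+\sum_{j\ne i}a_{ij}\chi_jJ_j=:(H(S)J)_i .
\end{aligned}
\end{equation}
The right-hand side is polynomial in $(S,J,\eps)$. Setting it equal to zero at $\eps=0$ gives the \emph{limit equations}. In these equations, acute patches export susceptibles but no infection.

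\begin{definition}
A solution $(S,J)$ of the limit equations is \emph{regular} if the following hold:
\begin{itemize}
\item $S>0$, $J\ge0$ and $J\ne0$;
\item the Jacobian of the limit equations is nonsingular;
\item $H(S)[Z]$ is Hurwitz, where $Z=\{i:J_i=0\}$ (no condition if $Z$ is empty).
\end{itemize}
\end{definition}

The last condition plays the role of the condition of Knipl and R\"ost \cite{KR} that disease free patches be subcritical. The next lemma is a version of their persistence argument.

\begin{lemma}\label{lem:persist}
For small $\eps>0$, any finite set of regular solutions continues to distinct nondegenerate endemic equilibria of $(T_\eps)$.
\end{lemma}

\begin{proof}
The implicit function theorem gives distinct nondegenerate solutions for small $\eps$. By continuity, $S>0$, $J_i>0$ for $i\notin Z$, and $H(S)[Z]$ is Hurwitz. The equations with indices in $Z$ have the form $H(S)[Z]J_Z=-u$ with $u\ge0$. Thus $J_Z\ge0$ by (M2). For $\eps>0$ the matrix $H(S)$ is irreducible, so $H(S)J=0$ forces $J>0$.
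\end{proof}

For stability we use a standard two-time-scale lemma \cite[Chapter 2]{KKO}.

\begin{lemma}\label{lem:fast}
Let $X(\eta)=\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{pmatrix}$ depend continuously on $\eta\ge0$. Suppose that, at $\eta=0$, both $X_{22}$ and the Schur complement $X_{11}-X_{12}X_{22}^{-1}X_{21}$ are Hurwitz. Then $\diag(\Id,\eta^{-1}\Id)X(\eta)$ is Hurwitz for small $\eta>0$.
\end{lemma}

Indeed, as $\eta\to0$, one group of eigenvalues tends to those of the Schur complement. The others, multiplied by $\eta$, tend to those of $X_{22}$.

\subsection{Relays}

A \emph{relay} $(k,l)$ consists of an ordinary patch $k$ and an acute patch $l$ with
\[
b_k=1,\quad g_k=\mu_k=0,\quad a_{lk}=d_k=1,\qquad b_l=g_l=d_l=1,\quad\Lambda_l=0 .
\]
We require that, in the limit equations, $l$ receives travellers only from $k$, and $k$ imports no infection. Let $y$ be the total supply of susceptibles to $k$, by recruitment and travel. The limit equations of the relay are
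\begin{equation}\label{relay}
\begin{aligned}
0&=y-S_k-S_kJ_k,&\qquad 0&=(S_k-1)J_k,\\
0&=S_k-S_l-S_lJ_l,& 0&=(S_l-1)J_l+J_k .
\end{aligned}
\end{equation}
For $0<y<1$ we use the solution $S_k=S_l=y$, $J_k=J_l=0$. For $y>1$ we use
\[
S_k=1,\quad J_k=y-1,\quad S_l=s,\quad J_l=\frac{1-s}{s},
\]
where $s\in(0,1)$ is determined by $s+1/s=y+1$. In both cases we call $\varphi(y)=S_l$ the \emph{output}. It satisfies
\begin{equation}\label{slope}
\varphi'(y)=1\quad(y<1),\qquad\varphi'(y)=-\frac{s^2}{1-s^2}\quad(y>1).
\end{equation}
Thus an endemic relay reverses a signal. A larger supply feeds the infection in $k$, and the exported infectives deplete the susceptibles in $l$. The slope takes every negative value.

For fixed $y$, the Jacobian of \eqref{relay} is block triangular, with diagonal blocks
\[
\begin{pmatrix}-1-J_i&-S_i\\J_i&S_i-1\end{pmatrix},\qquad i=k,l .
\]
At the solutions above, both blocks have negative trace and positive determinant. So they are Hurwitz.

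\subsection{Two relays on a cycle}

\begin{theorem}\label{th:multi}
Suppose that $\G$ contains $m\ge1$ vertex-disjoint long cycles. Then there are parameters, with status-independent travel, for which \eqref{T} has at least $5^m$ nondegenerate endemic equilibria, at least $3^m$ of them stable.
\end{theorem}

\begin{proof}
\emph{Step 1: the data.} Fix $\lambda\in(\sqrt2-1,\frac12)$. Put rate $1$ on the arcs of the $m$ cycles and rate $0$ on all other arcs. Patches outside the cycles are ordinary, with $\Lambda_i=\mu_i=g_i=1$ and $b_i=0$. In the limit they are isolated, with $S_i=1$, $J_i=0$ and Jacobian $\diag(-1,-2)$. The limit equations split into one system for each cycle, so it suffices to treat one cycle $1\to2\to\dots\to\ell\to1$.

Let $(1,2)$ and $(3,4)$ be relays with $\Lambda_1=\Lambda_3=\lambda$. Let the patches $5,\dots,\ell$, if any, be ordinary with $\Lambda_i=\mu_i=b_i=0$ and $g_i=1$. Their limit equations give $S_i=S_4$ and $J_i=0$. Hence we obtain a solution from every pair $(s,\tilde s)=(S_2,S_4)$ with
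\begin{equation}\label{loop}
s=\varphi(\lambda+\tilde s),\qquad\tilde s=\varphi(\lambda+s).
\end{equation}

\emph{Step 2: five solutions.} Put $\kappa=\varphi'(\lambda+s)\varphi'(\lambda+\tilde s)$. We use that $\varphi(z+1/z-1)=z$ for $0<z<1$, and that $2<(1+\lambda)^2<9/4$.
\begin{itemize}
\item[(a)] The pair $s=\tilde s=1/(1+\lambda)$ solves \eqref{loop}, with $\kappa=((1+\lambda)^2-1)^{-2}<1$.
\item[(b)] The polynomial $z^2-(1+\lambda)z+\frac12$ has two distinct roots in $(0,1)$. Take them as $s,\tilde s$, in either order. Then $s+1/s-1=s+2\tilde s-1=\lambda+\tilde s$, and symmetrically for $\tilde s$. These two solutions have $\kappa=(9-4(1+\lambda)^2)^{-1}>1$.
\item[(c)] Take $s=1/(1+2\lambda)$ and $\tilde s=s+\lambda$. Then $\tilde s<1$ because $\lambda<\frac12$, so $\varphi(\lambda+s)=\tilde s$. Also $\lambda+\tilde s=s+1/s-1$. This solution and its mirror image have $\kappa<0$.
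\end{itemize}

\emph{Step 3: regularity.} In all five solutions at least one relay is endemic. The matrix $H(S)$ is triangular after reordering, since acute patches export no infection. Its diagonal entry is negative wherever $J_i=0$. So $H(S)[Z]$ is Hurwitz.

In the Jacobian of the limit equations, eliminate $J_2$ and $J_4$ by means of their own equations. The pivots $S_2-1$ and $S_4-1$ are negative. Call the resulting Schur complement $Y$. Its diagonal entries for $S_2$ and $S_4$ are $-c_2$ and $-c_4$, where
\[
c_i=1+\frac{J_i}{1-S_i}>0 .
\]
Deleting the row and column of $S_4$ from $Y$ opens the cycle. It leaves a block triangular matrix $Y_0$ with Hurwitz diagonal blocks.

To compute the Schur complement of $Y_0$ in $Y$, perturb $S_4$ by $\xi$ and solve all the other linearized equations. The supply to patch $3$ changes by $\varphi'(\lambda+\tilde s)\xi$. The linearized equation of $S_4$ then has right-hand side $-c_4(\xi-\kappa\xi)$. So this Schur complement is the scalar $-c_4(1-\kappa)$, which is nonzero. All five solutions are therefore regular. Combining them over the $m$ cycles, Lemma \ref{lem:persist} gives $5^m$ equilibria.

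\emph{Step 4: stability.} We slow down patch $4$ of each cycle. For $\tau>0$, divide $\mu_4$, $\gamma_4$ and all travel rates out of patch $4$ by $\tau$, and divide $\beta_4$ by $\tau^2$. The new system is again of the form \eqref{T}, with status-independent travel. Write its variables in patch $4$ as $\tau S_4$ and $\tau I_4$. It then coincides with \eqref{scaled}, except that the time derivatives in patch $4$ are multiplied by $\tau$. In particular, its equilibria correspond to those of $(T_\eps)$.

Consider the three solutions in (a) and (c), for which $\kappa<1$. By Lemma \ref{lem:fast} with $\eta=1/\tau$, dividing the row of $S_4$ in $Y$ by a large $\tau$ gives a Hurwitz matrix. Fix one $\tau$ that works for all three. Now apply Lemma \ref{lem:fast} again, with $\eta=\eps$ and with the variables $J_2,J_4$ of all cycles in the second block. At $\eps=0$ this block is diagonal, with negative entries $S_2-1$ and $(S_4-1)/\tau$. Its Schur complement is block diagonal, and we have just seen that the blocks are Hurwitz. Hence all $3^m$ combinations are stable for small $\eps$.
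\end{proof}

Proposition \ref{prop:exist} and Theorems \ref{th:unique} and \ref{th:multi} give the classification.

\begin{corollary}\label{cor:class}
For a strongly connected network $\G$, the following are equivalent.
\begin{itemize}
\item[(i)] $\G$ has no directed cycle through four or more patches.
\item[(ii)] For all parameters with $\rn_0>1$, system \eqref{T} has exactly one endemic equilibrium.
\item[(iii)] For all parameters with $\rn_0>1$ and status-independent travel, system \eqref{T} has exactly one endemic equilibrium.
\end{itemize}
If these conditions fail, then \eqref{T} has three stable endemic equilibria on a nonempty open set of parameters with status-independent travel.
\end{corollary}

\section{Exponentially many endemic equilibria}\label{sec:count}

Let $\NN(r)$ be the largest number of nondegenerate endemic equilibria of \eqref{T}, over all networks with $r$ patches and all parameters. By Corollary \ref{cor:class}, $\NN(r)=1$ for $r\le3$. Disjoint cycles give $\NN(r)\ge5^{\lfloor r/4\rfloor}$, but the true growth is much faster. Two relays are enough to give every other patch a free choice between two states.

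\begin{theorem}\label{th:count}
For every $r\ge4$,
\[
2^{r-4}\le\NN(r)\le2^r-1 .
\]
The lower bound holds already for status-independent travel.
\end{theorem}

\begin{proof}
\emph{Upper bound.} At an equilibrium, the incidence $x=\beta SI$ determines $S=A^{-1}(\Lambda-x)$ and $I=B^{-1}x$. So equilibria correspond to solutions of the $r$ quadratic equations
\[
x_i=\beta_i\,(A^{-1}(\Lambda-x))_i\,(B^{-1}x)_i .
\]
By B\'ezout's inequality \cite[Example 8.3.1]{Fulton}, the complex solution set has at most $2^r$ irreducible components. Each nondegenerate endemic equilibrium is a component by itself, and a further component contains $x=0$.

\emph{Lower bound.} We may assume $m=r-4\ge1$. We work on the complete network.

\emph{Step 1: the data.} Let the patches $1,\dots,m$ be acute with $b_i=g_i=1$. The other four patches form relays $(k_1,l_1)$ and $(k_2,l_2)$, with outputs $s_1$ and $s_2$. Choose $\omega>0$ with $\omega m\sum_{i=1}^m3^i\le\frac12$. Then choose $\Gamma$ so large that
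\[
K:=\omega\Gamma>4,\qquad(m+1)/\Gamma<\tfrac14 .
\]
By \eqref{slope}, there is $y^*>1$ with $\varphi'(y^*)=-\Gamma$. Put $s^*=\varphi(y^*)<1$. Besides the rates inside the relays, we prescribe the following, for $1\le i,j\le m$:
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\text{arc}&\text{rate}&\text{arc}&\text{rate}\\\hline
j\to i\ \ (j>i)&K(j-i-1)3^{i-j}&l_1\to i&\omega(m-i)3^i\\
j\to k_1&3^{-j}&l_2\to i&\omega3^i\\
j\to k_2&j3^{-j}&l_1\to k_2&(m+1)/\Gamma
\end{array}
\]
All other rates are zero.

Since $\sum_{n\ge1}(n-1)3^{-n}=\frac14$, every row and column of $(a_{ij})_{i,j\le m}$ has sum less than $K/4$. The total travel rate out of a patch $j\le m$ is thus less than $K/4+1<K/2$. The total rate out of $l_1$ or $l_2$ is less than $1$. We may therefore choose positive death rates so that $d_j=K/2$ for $j\le m$ and $d_{l_1}=d_{l_2}=1$.

Consider the reference state $S_1=\dots=S_m=1$, $s_1=s_2=s^*$. In this state, travel supplies less than $\frac12$ to $k_1$ and less than $\frac34+\frac14$ to $k_2$. Choose $\Lambda_{k_1},\Lambda_{k_2}>0$ so that both total supplies equal $y^*$. Finally, for $i\le m$ and a small $t>0$, put
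\[
\Lambda_i=\frac K2-\sum_{j\le m}a_{ij}-\omega(m-i+1)3^is^*+20^i\,t .
\]
This number exceeds $K/4-\frac12$, so it is positive.

\emph{Step 2: reduction to a triangular problem.} Write $S_i=1-\sigma_i$ for $i\le m$. For $\sigma$ near $0$, the relays can be solved one after the other:
\[
s_1=\varphi\Big(y^*-\sum_j3^{-j}\sigma_j\Big),\qquad
s_2=\varphi\Big(y^*-\sum_jj3^{-j}\sigma_j+\frac{m+1}{\Gamma}(s_1-s^*)\Big).
\]
At $\sigma=0$ this gives
\[
\frac{\partial s_1}{\partial\sigma_j}=\Gamma3^{-j},\qquad
\frac{\partial s_2}{\partial\sigma_j}=-\Gamma(m+1-j)3^{-j}.
\]
The remaining limit equations are
\begin{equation}\label{lcp}
(1-\sigma_i)J_i=X_i(\sigma)+20^it,\qquad\sigma_iJ_i=0\qquad(1\le i\le m),
\end{equation}
where
\[
X_i(\sigma)=\frac K2\sigma_i-\sum_{j\le m}a_{ij}\sigma_j+\omega(m-i)3^i(s_1-s^*)+\omega3^i(s_2-s^*).
\]
We have $X(0)=0$. The two relay terms together contribute $K(j-i-1)3^{i-j}$ to $C_{ij}:=\partial X_i/\partial\sigma_j(0)$. For $j>i$ this cancels the travel term, and so
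\[
C_{ij}=0\ \ (j>i),\qquad C_{ii}=-\frac K2,\qquad C_{ij}=-K(i-j+1)3^{i-j}\ \ (j<i).
\]

\emph{Step 3: one solution for each subset.} Fix $Z\subseteq\{1,\dots,m\}$ and define recursively
\[
\rho_i=20^i+\sum_{j<i}C_{ij}\xi_j,\qquad
\xi_i=\begin{cases}2\rho_i/K,&i\in Z,\\0,&i\notin Z.\end{cases}
\]
We claim that $0<\rho_i\le20^i$. If this holds for all $j<i$, then $0\le\xi_j\le2\cdot20^j/K$, and therefore
\[
20^i\ge\rho_i\ge20^i\Big(1-2\sum_{n\ge1}(n+1)\big(\tfrac3{20}\big)^n\Big)=\frac{67}{289}\,20^i .
\]
This proves the claim by induction.

The matrix $C[Z]$ is invertible. By the implicit function theorem, the equations
\[
\sigma_i=0\quad(i\notin Z),\qquad X_i(\sigma)+20^it=0\quad(i\in Z)
\]
have a solution $\sigma=t\xi+O(t^2)$. Put $J_i=0$ for $i\in Z$, and $J_i=X_i(\sigma)+20^it=t\rho_i+O(t^2)$ for $i\notin Z$. This solves \eqref{lcp}. Fix $t>0$ small enough for all $2^m$ subsets. Then $0<\sigma_i<1$ on $Z$, and $J_i>0$ in all other patches, including the relays. In particular, the $2^m$ solutions are distinct.

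\emph{Step 4: regularity.} The matrix $H(S)[Z]=\diag(-\sigma_i)_{i\in Z}$ is Hurwitz. Suppose that a variation $(\delta S,\delta J)$ lies in the kernel of the Jacobian. The linearized relay equations express the variations in the relays through $\delta\sigma$. Linearizing $\sigma_iJ_i=0$ gives $\delta J_i=0$ on $Z$ and $\delta\sigma_i=0$ off $Z$. The first equation in \eqref{lcp} then gives $DX(\sigma)[Z]\,\delta\sigma_Z=0$. For small $t$ this matrix is close to $C[Z]$, so $\delta\sigma=0$. The same equation off $Z$ now gives $\delta J_i=0$, and the whole variation vanishes. All $2^m$ solutions are regular, and Lemma \ref{lem:persist} completes the proof.
\end{proof}

We make no claim about the stability of these $2^{r-4}$ equilibria. For stable ones, we apply Theorem \ref{th:multi} to the complete network.

\begin{corollary}
We have $\NN(r)^{1/r}\to2$ as $r\to\infty$. For $r\ge4$, the largest possible number of stable endemic equilibria lies between $3^{\lfloor r/4\rfloor}$ and $2^r-1$.
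\end{corollary}

\section{Application to other compartmental models}\label{sec:appl}

\subsection{Temporary immunity, latency and standard incidence}

With status-independent travel, the SEIRS patch model reads
\begin{equation}\label{seirs}
\begin{aligned}
\dot S&=\Lambda-\beta(N)SI-AS+\psi R,&\qquad\dot E&=\beta(N)SI-\nu E-AE,\\
\dot I&=\nu E-\gamma I-AI,&\dot R&=\gamma I-\psi R-AR .
\end{aligned}
\end{equation}
Here $N=S+E+I+R$, the vectors $\nu$ and $\psi$ are positive, and $\beta_i(N_i)$ is either $\beta_i$ (mass action) or $\beta_i/N_i$ (standard incidence). In the SIRS model the class $E$ is absent, and new cases enter $I$ directly. In both models $\dot N=\Lambda-AN$, so $N=N^*:=A^{-1}\Lambda$ at every equilibrium.

\begin{theorem}\label{th:sirs}
Consider either incidence, with status-independent travel. If $\G$ has no long cycle, the SIRS model has at most one endemic equilibrium. If $\G$ has a long cycle, both the SIRS and the SEIRS model have three stable endemic equilibria for suitable parameters.
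\end{theorem}

\begin{proof}
Put $\hat\beta=\beta(N^*)$. For two endemic equilibria of the SIRS model, let $v=I-\bar I$ and $w=R-\bar R$. Since $S-\bar S=-v-w$, we obtain $M(v,w)^T=0$, where $M$ has the form \eqref{M} with
\[
P=A+\diag(\gamma-\hat\beta\bar S+\hat\beta I),\quad q=\hat\beta I,\quad p=\gamma,\quad Q=A+\diag(\psi).
\]
Here $P\bar I=\hat\beta I\bar I>0$, and $Q$ has positive column sums. The first claim follows from (M1) and Lemmas \ref{lem:graph} and \ref{lem:det}.

For the second claim, take the parameters of Theorem \ref{th:multi}. In the case of standard incidence, multiply $\beta_i$ by $N_i^*$. Consider the SIRS model with $\psi=0$ in the variables $(N,I,R)$. Its Jacobian is block triangular, with $-A$ as the block of $N$, and on $N=N^*$ the system coincides with \eqref{T}. Hence the three equilibria are stable. They persist for small $\psi>0$.

For the SEIRS model, take $\psi_i=\eta$ and $\nu_i=1/\eta$. Use the variables $N$, $W=E+I$, $R$ and $F=E/\eta$. With $I=W-\eta F$ and $f=\beta(N)(N-W-R)I$, we have
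\[
\dot W=f-\gamma I-AW,\qquad\dot R=\gamma I-\eta R-AR,\qquad\eta\dot F=f-F-\eta AF .
\]
At $\eta=0$, the equations for $(N,W,R)$ form the SIR system just considered, and the last equation gives $F=f>0$. The implicit function theorem and Lemma \ref{lem:fast} yield three positive stable equilibria for small $\eta>0$.
\end{proof}

\subsection{Several infected stages}

Let $x\in\mathbb R^n$ list all infected compartments of all patches, and consider
\begin{equation}\label{stage}
\dot S=\Lambda-\diag(S)\mathcal Bx-AS,\qquad\dot x=\mathcal E\diag(S)\mathcal Bx-Vx .
\end{equation}
The matrices $\mathcal B$ and $\mathcal E$ are nonnegative. The nonsingular M-matrix $V$ describes progression, removal and travel of infected individuals. This class contains SEIR and stage progression models with permanent immunity, and it allows transmission between patches.

\begin{theorem}
Suppose that any two arcs used by susceptibles have a patch in common. This holds if $r\le3$, and also if all travel of susceptibles is to or from one hub. Then \eqref{stage} has at most one equilibrium with $S>0$ and $\mathcal Bx>0$.
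\end{theorem}

\begin{proof}
At such an equilibrium, put $p=\mathcal Bx$ and $f=Sp$. Then $x=V^{-1}\mathcal Ef$ and $p=Wf$, where $W=\mathcal BV^{-1}\mathcal E\ge0$. For two such equilibria, $(S-\bar S,f-\bar f)$ lies in the kernel of \eqref{M} with
\[
P=A,\qquad q=(1,\dots,1),\qquad Q=\Id-\diag(\bar S)W .
\]
Since $Q\bar f=0$, (M1) applies. A cycle with four or more rungs would pass through the first block at least twice. Each passage contains an arc of that block, because $i'\to i\to i'$ is already a closed cycle. This would give two vertex-disjoint arcs used by susceptibles. Hence Lemma \ref{lem:det} applies, and the equilibria coincide.
\end{proof}

\subsection{Residents and travellers}

In the SIRS model of Arino and van den Driessche \cite[system (2.1)]{AvdD26}, individuals keep their patch of residence. The residents of patch $k$ are recruited only in $k$ and have their own rates and travel matrix. While in patch $i$, they are exposed to the force of infection $\sum_l\beta_{kli}I_{li}/N_i$. Here $I_{li}$ counts the infected residents of $l$ who are in $i$, and $N_i$ counts everybody in $i$.

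\begin{proposition}
With five patches and status-independent travel, this model can have three stable endemic equilibria.
\end{proposition}

\begin{proof}
In the proof of Theorem \ref{th:multi}, take the complete network on five patches and a cycle with $\ell=4$, but put $\Lambda_1=\Lambda_3=0$. Let patch $5$ be ordinary, with $\Lambda_5=2\lambda$, $\mu_5=b_5=0$, $g_5=1$ and $a_{15}=a_{35}=1$. In the limit it receives nobody. It has $S_5=\lambda$, $J_5=0$ and Jacobian $\diag(-2,-3)$, and it supplies $\lambda$ to each relay. So the proof goes through unchanged. That proof does not use positivity of the recruitment rates, so we may keep $\Lambda_1=\dots=\Lambda_4=0$ for $\eps>0$.

Use the resulting parameters for the residents of patch $5$. Give the other residents arbitrary positive demographic, recovery and travel rates. Put $\beta_{55i}=\beta_iN_i^*$, where $N_i^*$ is the equilibrium value of $N_i$. For the moment, set all other transmission coefficients and all rates of loss of immunity equal to zero. We obtain three equilibria in which only the residents of patch $5$ are infected. They are stable, since the Jacobian is block triangular as in Theorem \ref{th:sirs}.

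These equilibria persist and remain stable when the parameters just set to zero become small and positive. The susceptible classes stay positive by continuity. The infected classes are positive by the argument of Lemma \ref{lem:persist}, and then so are the recovered classes.
\end{proof}

\section{Rich dynamical behavior}\label{sec:rich}

The constructions above use strongly directed travel. Our first example shows that several endemic equilibria also occur without it.

\begin{proposition}
On a ring of six patches, \eqref{T} can have more than one endemic equilibrium with status-independent and symmetric travel, $a_{ij}=a_{ji}$.
\end{proposition}

\begin{proof}
Put rate $\frac14$ in both directions on the edges $\{1,2\}$ and $\{4,5\}$, and rate $1$ in both directions on the other four edges. Let all $\mu_i=0$, and choose the remaining data as follows.
\begin{itemize}
\item Patches $1,4$ are ordinary, with $\Lambda_i=\lambda$, $b_i=\frac54$, $g_i=0$.
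\item Patches $2,5$ are acute, with $\Lambda_i=0$, $b_i=g_i=1$.
\item Patches $3,6$ are acute, with $\Lambda_i=b_i=0$, $g_i=1$.
\end{itemize}
We look for solutions of the limit equations with $J>0$, and write $s=S_2$, $\tilde s=S_5$. We find successively
\[
S_1=S_4=1,\quad S_3=\frac{1+s}2,\quad J_2=\frac{3(1-s)}{4s},\quad J_6=J_1=\frac{3(1-s)^2}{s},
\]
and the same formulas with $\tilde s$ for $S_6$, $J_5$ and $J_3=J_4$. Each of these eliminations has a nonzero pivot. The susceptible equations of patches $1$ and $4$ become
\[
14s+\frac{15}s-2\tilde s=27+4\lambda=14\tilde s+\frac{15}{\tilde s}-2s .
\]
For $\lambda=\frac{11}{384}$, they are solved by $(s,\tilde s)=(\frac{63}{64},\frac{20}{21})$ and by its mirror image; note that $s\tilde s=\frac{15}{16}$. The Jacobian determinant of these two equations is $448-224(s/\tilde s+\tilde s/s)\neq0$. So both solutions are regular, and Lemma \ref{lem:persist} applies. Every arc has a positive rate, so travel in $(T_\eps)$ is still symmetric.
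\end{proof}

The second example shows that Theorem \ref{th:unique} cannot be strengthened to a stability theorem.

\begin{proposition}
With two patches and travel depending on disease status, the unique endemic equilibrium of \eqref{T} can be unstable.
\end{proposition}

\begin{proof}
Take $\Lambda=(1,10)$, $\beta=(900,100)$, $\mu=(1,1)$, $\gamma=(179,109)$, $a^S_{12}=1$ and $a^I_{21}=720$. For the moment let $a^S_{21}=a^I_{12}=0$. Then $S=(1,1)$, $I=(\frac1{900},\frac2{25})$ is an equilibrium. Its characteristic polynomial is
\[
(z^2+2z+900)(z^2+20z+900)+72000=z^4+22z^3+1840z^2+19800z+882000 .
\]
The third Hurwitz determinant, $22\cdot1840\cdot19800-19800^2-22^2\cdot882000$, is negative. Hence there is a root with positive real part. The equilibrium is nondegenerate, so it persists and remains unstable when the two zero rates become small and positive.
\end{proof}

\section{Conclusion}

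For the SIR patch model, uniqueness of the endemic equilibrium for all parameter values is a property of the network alone. It holds exactly when no directed cycle passes through four patches or more. The number four has a simple meaning. Two patches are needed to reverse a change in the supply of susceptibles, and two reversals in a loop form a switch. Once such loops are allowed, the number of endemic equilibria can be of order $2^r$, and no larger order is possible.

Thus the long-term distribution of a disease can depend on its initial distribution, even if all individuals travel alike and no patch has more than one endemic state in isolation. Our examples use patches with very different transmission and recovery rates, and we do not know how much heterogeneity is needed. Other open questions are the exact value of $\NN(r)$ and the growth rate of the number of stable equilibria. It also remains to decide which networks without long cycles guarantee global stability under status-independent travel.

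\end{document}
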